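\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sets}{\mathbf{Set}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OD}{\Omega_{\D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Kl}{\mathcal{K}\ell}
\newcommand{\Sk}{\mathcal{S}_{\kappa}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\renewcommand{\phi}{\varphi}

\title{Healthiness from Invariant Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{healthiness condition} tells which predicate transformers come from programs. The categorical healthiness theorem of Hino, Kobayashi, Hasuo and Jacobs assumes that a suitable category is given and that a certain monad map is surjective. We remove these assumptions for every bounded monad and every modality: healthiness is the preservation of explicit relations that do not depend on the state space. We find the optimal bound on their arity, and determine exactly the state spaces on which this works. These are all sets, unless there is an inner model with a measurable cardinal. For a finitary monad and a given category, surjectivity need only be checked at one state space, of optimal size. Finally we give an exact criterion for healthiness to be expressible in a locally presentable category.
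\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Predicate Transformers from Monads}
Let $T$ be a monad on $\Sets$, and regard a function $f\colon X\to TY$ as a program. A \emph{modality} is an Eilenberg-Moore algebra $\tau\colon T\Omega\to\Omega$ on a set of truth values~\cite{Hasuo}. It interprets each $t\in TY$, and hence each program, on postconditions $p\in\Omega^Y$:
\[
 \sem{t}(p)=\tau(Tp(t)),\qquad \bbP^{\tau}(f)(p)(x)=\sem{f(x)}(p).
\]
A map $\Omega^Y\to\Omega^X$ is \emph{healthy} if it has the form $\bbP^\tau(f)$. This holds just when each of its components has the form $\sem t$. We therefore take $X=1$, and call any map $\phi\colon\Omega^Y\to\Omega$ a \emph{transformer on $Y$}. The problem of characterizing the healthy ones goes back to Dijkstra~\cite{Dijkstra}.

\paragraph{In Search of a General Healthiness Condition}
Hino, Kobayashi, Hasuo and Jacobs~\cite{HKHJ} start from a complete category $\D$, an object $\OD$ and a monad map $\bar\tau\colon T\to\D(\OD^{(-)},\OD)$. Their main theorem \cite[Theorem~4.10]{HKHJ} says that, if $\bar\tau_Y$ is surjective, every $\D$-morphism $\OD^Y\to\OD^X$ comes from a program. For finitary $T$ surjectivity at finite sets suffices, provided the transformer is also required to depend on finitely many states \cite[Theorem~4.19]{HKHJ}.

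This leaves three questions. Does a suitable $\D$ exist? Can it be specified by a set of conditions, fixed before the state space is known? And at how many sets must surjectivity be checked, if there is to be no side condition? Here is the finitary case of our answer, in elementary terms.

\begin{theorem}[healthiness for an arbitrary finitary monad]\label{thm:elementary}
Let $T$ be finitary, let $\tau$ be any modality, and let $Y$ be a nonempty set smaller than every measurable cardinal. For $\phi\colon\Omega^Y\to\Omega$ the following are equivalent.
\begin{enumerate}
\item The transformer $\phi$ is healthy.
\item Both of the following hold.
 \begin{enumerate}
 \item For each $n<\omega$ and all healthy $\psi_y\colon\Omega^n\to\Omega$ $(y\in Y)$, the map $q\mapsto\phi((\psi_y(q))_{y})$ is healthy.
 \item \emph{(Tail condition)} Let $p_n,q_n\in\Omega^Y$ for $n<\omega$. If for each $y$ we have $p_n(y)=q_n(y)$ for all large $n$, then $\phi(p_n)=\phi(q_n)$ for all large $n$.
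 \end{enumerate}
\item For a fixed set $Z$ of size $|\Omega|+\aleph_0$ and each $\pi\colon Y\to Z$, the transformer $q\mapsto\phi(q\circ\pi)$ on $Z$ is healthy.
\end{enumerate}
\end{theorem}

\paragraph{Our Contributions}
Let $T$ have rank $\kappa$, an infinite regular cardinal, and put $\lambda=|\Omega|^{<\kappa}$.
\begin{itemize}
\item Healthiness is the preservation of explicit relations of arity at most $\lambda$ (Theorem~\ref{thm:main}). We determine exactly the sets $Y$ on which this holds for all $T$ and $\tau$; we call them \emph{tame}. Every set is tame unless there is an inner model with a measurable cardinal. The bound $\lambda$ is optimal when $\kappa=\omega$ or $|\Omega|\ge4$ (Proposition~\ref{prop:arity}).
\item For finitary monads, and more generally when least supports exist, we describe the transformers that preserve these relations on an arbitrary set. They come from programs whose final states are $\lambda^+$-complete ultrafilters (Theorem~\ref{thm:least}).
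\item For a given concrete $\D$, surjectivity of $\bar\tau$ at \emph{one} set implies surjectivity at all nonempty tame sets (Theorem~\ref{thm:one}). For finitary monads this set has size $|\Omega|+\aleph_0$, which is optimal.
\item The set theory cannot be avoided by another choice of locally presentable $\D$ (Theorem~\ref{thm:presentable}). For each finitary monad and nontrivial modality, such a $\D$ exists if and only if the measurable cardinals form a set. This criterion consistently fails for monads with countable operations (Theorem~\ref{thm:consistency}). For the powerset monad with the ``may'' modality there is no such $\D$ at all.
\end{itemize}

\paragraph{Related and Future Work}
Besides~\cite{HKHJ}, general accounts of healthiness or of the underlying dualities are given by Keimel~\cite{Keimel} and by Hofmann and Nora~\cite{HN}. Lenke et al.~\cite{LWMU} derive codensity presentations of monads from dualities. In these works the dual category or its operations are part of the input.

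On small state spaces we use the classical Galois theory of operations and relations~\cite{BKKR,Geiger}. Its infinitary form, due to Izawa~\cite{Izawa}, is the closest precursor of Theorem~\ref{thm:main}. Our term relations appear there, and our tail relation is a variant of his generalized diagonal relations. However, he detects finitary maps $\Omega^Y\to\Omega$ by relations of arity at least $|Y|$. Our concern is to make the arity independent of $Y$.

Measurable cardinals enter as they do in Isbell's theorem on dense subcategories of $\Sets^{\mathrm{op}}$ \cite{Isbell,ABCPR} and in the {\L}o\'s-Eda theorem on slender modules. We follow Bergman's treatment of the latter~\cite{Bergman} in using the filter of supports of a map. For $\Omega=2$ and $\kappa=\omega$ our lemmas concern sequentially continuous two-valued maps on Cantor cubes. That subject goes back to Mazur~\cite{Mazur}, see also~\cite{AC,BH}, and we claim no novelty for that case of the lemmas. Facts and methods due to Donder, Magidor, Prikry, Tarski and Ulam are credited where they are used.

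Two quantitative questions remain for uncountable $\kappa$. We do not determine the optimal size of the set in Theorem~\ref{thm:one} in all cases, nor the optimal arity for $|\Omega|\in\{2,3\}$. Also, our relations are canonical but need not be convenient: finding a short list of axioms for a particular monad is a separate task.

\paragraph{Organization of the Paper}
Section~\ref{sec:example} treats finite nondeterminism by hand. Section~\ref{sec:presentations} recalls the framework of~\cite{HKHJ}. Sections~\ref{sec:recipe}, \ref{sec:one} and~\ref{sec:presentable} contain the results on relations, on a single state space, and on locally presentable categories. Two longer proofs are in the appendix.

\paragraph{Preliminaries and Notations}
We work in ZFC; see~\cite{Jech} for set theory and~\cite{AR} for locally presentable categories. Measurable cardinals are uncountable. We assume that $\Omega$ has two distinct elements $0,1$; Theorem~\ref{thm:elementary} is trivial otherwise.

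Throughout, $\kappa$ is an infinite regular cardinal, and a set is \emph{small} if its size is less than $\kappa$. The letter $\lambda$ denotes a cardinal with $\lambda^{<\kappa}=\lambda\ge\kappa$. The least such $\lambda\geq|\Omega|$ is $|\Omega|^{<\kappa}$, which is $|\Omega|+\aleph_0$ for $\kappa=\omega$. A monad has \emph{rank $\kappa$} if each $t\in TY$ comes from $TS$ for some small $S\subseteq Y$. It is \emph{bounded} if it has some rank, and \emph{finitary} if it has rank $\omega$.

We write $H(Y)$ for the set of healthy transformers on $Y$. By the monad and algebra laws, $H(Y)$ contains the projections $p\mapsto p(y)$, and
\begin{equation}\label{eq:subst}
 \phi\in H(Y),\ \ \psi_y\in H(Z)\ (y\in Y)\quad\Longrightarrow\quad
 \bigl(q\mapsto\phi((\psi_y(q))_y)\bigr)\in H(Z).
\end{equation}
For $\pi\colon Y\to Z$ the \emph{minor} $\phi^\pi$ is the transformer $q\mapsto\phi(q\circ\pi)$ on $Z$. It is a \emph{$\mu$-minor} if $|Z|\le\mu$. Minors of healthy transformers are healthy, by~\eqref{eq:subst}.

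A set $S\subseteq Y$ \emph{supports} $\phi$ if $\phi(p)=\phi(q)$ whenever $p,q$ agree on $S$. The supports form a possibly improper filter $\F_\phi$. Indeed, if $p,q$ agree on $S\cap S'$, some predicate agrees with $p$ on $S$ and with $q$ on $S'$. A transformer is \emph{$\kappa$-ary} if it has a small support, and a modality is \emph{$\kappa$-ary} if all its healthy transformers are. Every modality for a monad of rank $\kappa$ is $\kappa$-ary.

\section{Leading Example: Finite Nondeterminism and the Tail Condition}\label{sec:example}

Take the finite powerset monad, $\Omega=2$ and $\tau=\bigvee$, and identify predicates with subsets of $Y$. A healthy transformer tests whether a set meets a fixed finite set. It preserves finite joins, and for finite $Y$ this is also sufficient. For infinite $Y$ it is not: any ideal $J$ on $Y$ is the set of zeros of a map $\phi$ that preserves finite joins.

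Suppose that this $\phi$ also satisfies the tail condition. Comparing a disjoint sequence of sets with the constant sequence $\emptyset$ shows that there is no infinite disjoint family outside $J$. So $\pow Y/J$ is finite. Comparing an increasing sequence with its union shows that $J$ is closed under countable unions. Hence there are countably complete ultrafilters $U_1,\dots,U_n$ such that
\[
 \phi(A)=1\iff A\in U_1\cup\dots\cup U_n .
\]
Below the first measurable cardinal the $U_i$ are principal, so $\phi$ is healthy.

This argument uses joins to obtain an ideal, and a general modality offers nothing of the kind. The filter $\F_\phi$ will take the place of $J$.

\section{Presentations of a Modality}\label{sec:presentations}

\subsection{The Relative Algebra Recipe}

\begin{definition}[presentation]
Let $\D$ be a complete category, $V\colon\D\to\Sets$ a faithful limit-preserving functor, and $\OD$ an object with $V\OD=\Omega$. The triple $(\D,V,\OD)$ is \emph{sound} for $\tau$ if every healthy transformer on any $Y$ lifts to a morphism $\OD^Y\to\OD$. It is a \emph{presentation} of $\tau$ if, moreover, every transformer that lifts is healthy.
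\end{definition}

By \cite[Proposition~4.12 and Theorem~4.8]{HKHJ}, a sound triple makes $\OD$ a $\D$-relative $T$-algebra and yields a state-and-effect triangle. The map $\bar\tau_Y$ sends $t$ to the lifting of $\sem t$. So the triple is a presentation exactly when all $\bar\tau_Y$ are surjective, that is, when the functor $\bbP^{\bar\tau}\colon\Kl(T)\to\D^{\mathrm{op}}$ of the triangle is full.

\subsection{Term Relations}

A transformer $\phi$ on $Y$ \emph{preserves} a relation $R\subseteq\Omega^I$ if, for all predicates $(p_i)_{i\in I}$,
\[
 (p_i(y))_{i\in I}\in R\ \text{ for all }y\in Y\quad\Longrightarrow\quad(\phi(p_i))_{i\in I}\in R .
\]
We call $|I|$ the \emph{arity} of $R$, and call $R$ \emph{invariant} if all healthy transformers preserve it. A set of relations makes $\Omega$ an object of a category of relational structures. That category is locally presentable \cite[Chapter~5]{AR}, its limits are computed on underlying sets, and the transformers that lift are those preserving the relations. The following is immediate from the definition.

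\begin{lemma}[interpolation]\label{lem:interpolation}
If on each set of at most $\nu$ predicates $\phi$ agrees with some healthy transformer, then $\phi$ preserves all invariant relations of arity at most $\nu$. \qed
\end{lemma}

The \emph{term relations} are the sets $H(\theta)\subseteq\Omega^{\Omega^\theta}$ for cardinals $\theta<\kappa$. They are invariant by~\eqref{eq:subst}.

\begin{lemma}\label{lem:term}
A $\kappa$-ary transformer that preserves the term relations is healthy.
\end{lemma}
\begin{proof}
Let $\phi$ be such a transformer on $Y$. Since $H(\theta)$ contains the projections, each minor of $\phi$ on a small set is healthy. This settles the case $Y=\emptyset$. Otherwise take a nonempty small support $i\colon S\hookrightarrow Y$ and a retraction $r\colon Y\to S$. Then $\phi=(\phi^r)^i$.
\end{proof}

If we put no restriction on $\D$, existence now follows by building the side condition into the objects. Topology is used in the same way in natural duality theory~\cite{CD}.

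\begin{proposition}\label{prop:exists}
Every $\kappa$-ary modality has a presentation.
\end{proposition}
\begin{proof}
Let an object of $\D$ be a set $M$ with relations $R_\theta\subseteq M^{\Omega^\theta}$ $(\theta<\kappa)$ and a filter of equivalence relations closed under small intersections. Morphisms preserve the $R_\theta$ and pull members of the filter back to members of the filter. Limits are formed on underlying sets, with componentwise relations and the least filter that makes the projections morphisms. Give $\Omega$ the term relations and the filter of all equivalence relations. The filter of $\OD^Y$ is generated by the relations ``agree on $S$'' for small $S$. So $\phi$ lifts if and only if it is $\kappa$-ary and preserves the term relations. Apply Lemma~\ref{lem:term}.
\end{proof}

The real problem is to replace the filter by relations of bounded arity.

\section{The ``Invariant Relation'' Recipe}\label{sec:recipe}

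\subsection{The Tail Relation}

Fix a family $\Lambda$ of small subsets of $\lambda$ such that each small subset is contained in a member of $\Lambda$. Note that $|\Lambda|\le\lambda$.

\begin{definition}[tail relation]
The \emph{tail relation} $E_\lambda$ consists of those families $(a_s,b_s)_{s\in\Lambda}$ in $\Omega\times\Omega$ for which there is $s_0\in\Lambda$ such that $a_s=b_s$ for all $s\supseteq s_0$.
\end{definition}

It has arity at most $\lambda$ and does not involve $T$ or $\tau$. For $\kappa=\lambda=\omega$ we take $\Lambda=\omega$; then preservation of $E_\omega$ is the tail condition of Theorem~\ref{thm:elementary}.

\begin{definition}[tame set]
A filter on $Y$ is \emph{$[\kappa,\lambda]$-indecomposable} if for each $\pi\colon Y\to\lambda$ it has a member $A$ with $\pi[A]$ small. The set $Y$ is \emph{$(\kappa,\lambda)$-tame} if each $[\kappa,\lambda]$-indecomposable ultrafilter on $Y$ has a small member. We omit $\kappa,\lambda$ when they are clear.
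\end{definition}

On a tame set every indecomposable \emph{filter} has a small member too. Otherwise we could adjoin the complements of all small sets and extend to an ultrafilter, which would still be indecomposable.

\begin{lemma}\label{lem:tail}
A transformer $\phi$ preserves $E_\lambda$ if and only if $\F_\phi$ is indecomposable.
\end{lemma}
\begin{proof}
Suppose that $\pi\colon Y\to\lambda$ is such that no $\pi^{-1}(s)$ with $s\in\Lambda$ supports $\phi$. Choose $p_s,q_s$ that agree on $\pi^{-1}(s)$ and have $\phi(p_s)\ne\phi(q_s)$. For each $y$ we have $p_s(y)=q_s(y)$ as soon as $\pi(y)\in s$. So $\phi$ does not preserve $E_\lambda$.

Conversely let $\F_\phi$ be indecomposable, and suppose that $p_s(y)=q_s(y)$ whenever $s\supseteq s_y$, where $s_y\in\Lambda$. As $|\Lambda|\le\lambda$, there is a support $A$ such that $\{s_y\mid y\in A\}$ is small. By regularity some $s_0\in\Lambda$ contains all these $s_y$. For $s\supseteq s_0$ the predicates $p_s,q_s$ agree on $A$, so $\phi(p_s)=\phi(q_s)$.
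\end{proof}

\subsection{Healthiness via Relations}

\begin{example}[the monad $\Sk$]\label{ex:Sk}
Let $\Sk Y$ be the set of all $\kappa$-ary transformers on $Y$. By regularity these form a submonad of the continuation monad $\Omega^{\Omega^{(-)}}$, and it has rank $\kappa$. For the modality $\phi\mapsto\phi(\mathrm{id}_\Omega)$ we have $\sem\phi=\phi$. So here ``healthy'' means ``$\kappa$-ary'', and the term relations are full relations.

For an ultrafilter $U$ on $Y$ let $\chi_U(p)$ be $1$ if $p^{-1}(1)\in U$, and $0$ otherwise. Members of $U$ support $\chi_U$. A set $A\notin U$ does not, as one sees from the constant $0$ and the indicator of $Y\setminus A$. Thus $\F_{\chi_U}=U$. In particular, if $U$ is indecomposable then all $\lambda$-minors of $\chi_U$ are $\kappa$-ary.
\end{example}

\begin{theorem}[healthiness from invariant relations]\label{thm:main}
Fix $\Omega$, $\kappa$ and $\lambda$. For a set $Y$ the following are equivalent.
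\begin{enumerate}
\item $Y$ is $(\kappa,\lambda)$-tame.
\item For every monad and every $\kappa$-ary modality on $\Omega$, a transformer on $Y$ is healthy if and only if it preserves the term relations and $E_\lambda$.
\item The same holds for every monad of rank $\kappa$ and every modality on $\Omega$.
\end{enumerate}
For $\lambda=|\Omega|^{<\kappa}$ all these relations have arity at most $\lambda$.
\end{theorem}
\begin{proof}
($1\Rightarrow2$) A healthy transformer preserves the term relations. It has a small support, so it preserves $E_\lambda$ by Lemma~\ref{lem:tail}. Conversely, if $\phi$ preserves $E_\lambda$ then $\F_\phi$ is indecomposable, and so has a small member. Now use Lemma~\ref{lem:term}.

($2\Rightarrow3$) This is a special case.

($3\Rightarrow1$) Take the monad $\Sk$ and an indecomposable ultrafilter $U$. By Lemma~\ref{lem:tail}, $\chi_U$ preserves all the relations. Hence it is $\kappa$-ary, and $U=\F_{\chi_U}$ has a small member.
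\end{proof}

\begin{proposition}[tame sets]\label{prop:tame}\leavevmode
\begin{enumerate}
\item If some measurable cardinal $m$ satisfies $\lambda<m\le|Y|$, then $Y$ is not tame. For $\kappa=\omega$ the converse holds.
\item If $|Y|<\lambda^{+\omega}$, then $Y$ is tame.
\item If there is no inner model with a measurable cardinal, then every set is tame.
\end{enumerate}
\end{proposition}
\begin{proof}
1. It is standard that such an $m$ exists if and only if $Y$ carries a nonprincipal $\lambda^+$-complete ultrafilter. Such an ultrafilter is indecomposable and has no small member. For $\kappa=\omega$, an indecomposable ultrafilter makes each map to $\lambda$ constant on a member, so it is $\lambda^+$-complete.

2. Apply Lemma~\ref{lem:stepup}.2 below to $\chi_U$, with $\Omega=2$; compare~\cite{KP}.

3. Let $U$ have no small member. Restricting to a member of least size, we may assume that all members of $U$ have size $|Y|\ge\kappa$. If $|Y|=\kappa$, an injection $Y\to\lambda$ shows that $U$ is not indecomposable. If $|Y|>\kappa$ we use Donder's theorem (\cite[Theorem~4.5]{Donder}, as stated in \cite[Theorem~1.6]{Lipparini}): under our hypothesis, a uniform ultrafilter on a cardinal greater than $\kappa$ is $(\omega,\kappa)$-regular. This means that there is a map $\pi$ from $Y$ to the finite subsets of $\kappa$ with $\{y\mid\alpha\in\pi(y)\}\in U$ for all $\alpha<\kappa$. For $A\in U$ we then have $\bigcup\pi[A]=\kappa$, so $\pi[A]$ is not small.
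\end{proof}

\begin{corollary}
If there is no inner model with a measurable cardinal, every modality for a monad of rank $\kappa$ has a presentation by relational structures with arities at most $|\Omega|^{<\kappa}$. \qed
\end{corollary}

The bound on the arity cannot be lowered.

\begin{proposition}[optimal arity]\label{prop:arity}
Assume $\kappa=\omega$ or $|\Omega|\ge4$, and let $\nu<|\Omega|^{<\kappa}$. For some monad of rank $\kappa$ and some modality on $\Omega$, there is an unhealthy transformer on a set of size at most $\kappa$ that preserves all invariant relations of arity at most $\nu$.
\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:interpolation}. If $\nu<\kappa$, take $\Sk$, and let $\phi$ on $\kappa$ test whether $p$ is constantly $1$. This is not $\kappa$-ary. On any $\nu$ predicates it agrees with the same test restricted to a small set.

Otherwise choose $\theta<\kappa$ with $|\Omega|^\theta>\nu\ge\kappa$. If $\kappa=\omega$ this makes $\Omega$ infinite. So in any case $\Omega_0=\Omega\setminus\{0,1\}$ has at least two elements, and $|\Omega_0|^\theta=|\Omega|^\theta$. Let $T$ be the free monad on $\theta$-ary symbols $f_A$, one for each $A\subseteq\Omega_0^\theta$ with $|A|\le\nu$. Interpret $f_A$ as the indicator of $A$. The indicator $\phi$ of $\Omega_0^\theta$ agrees with some $f_A$ on any $\nu$ predicates.

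A term with nested symbols denotes the constant $0$. Since $\phi$ is neither $0$ nor a projection, it can only be healthy if $\phi(q)=f_A(q\circ\sigma)$ for some $A$ and $\sigma\colon\theta\to\theta$. Then $\sigma$ is onto, because $\phi$ depends on every coordinate. So $q\mapsto q\circ\sigma$ injects $\Omega_0^\theta$ into $A$, which is impossible.
\end{proof}

\subsection{Modalities with Least Supports}

A modality \emph{has least supports} if $\F_\phi$ has a least member for each healthy $\phi$. This is automatic for $\kappa=\omega$, as a filter with a finite member is principal. It also holds for the countable powerset monad with $\bigvee$ or $\bigwedge$, and for countably supported distributions with expectation. For such modalities we can describe what happens on every set, tame or not.

Assume $\lambda\ge|\Omega|$, and let $\beta_\lambda Y$ be the set of $\lambda^+$-complete ultrafilters on $Y$. A predicate $p$ extends to $\hat p\colon\beta_\lambda Y\to\Omega$, where $\hat p(U)$ is the unique $a$ with $p^{-1}(a)\in U$.

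\begin{theorem}[healthiness up to complete ultrafilters]\label{thm:least}
Let $\tau$ be $\kappa$-ary with least supports, let $\lambda\ge|\Omega|$, and let $\phi$ be a transformer on any set $Y$. The following are equivalent.
\begin{enumerate}
\item $\phi$ preserves the term relations and $E_\lambda$.
\item There is $t\in T(\beta_\lambda Y)$ such that $\phi(p)=\sem t(\hat p)$ for all $p$.
\end{enumerate}
If no measurable cardinal $m$ satisfies $\lambda<m\le|Y|$, both say that $\phi$ is healthy.
\end{theorem}
\begin{proof}
($2\Rightarrow1$) Given at most $\lambda$ predicates, completeness gives $r\colon\beta_\lambda Y\to Y$ with $\hat p=p\circ r$ for each of them. On these $\phi$ agrees with $\sem{Tr(t)}$. The relations are invariant and have arity at most $\lambda$, so Lemma~\ref{lem:interpolation} applies.

($1\Rightarrow2$) Each $\lambda$-minor of $\phi$ preserves the term relations, and is $\kappa$-ary by Lemma~\ref{lem:tail}. So it is healthy. Call $A$ \emph{null} if $Y\setminus A\in\F_\phi$.

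\emph{A union of $\lambda$ null sets is null.} We may assume that the sets $A_\alpha$ $(\alpha<\lambda)$ are disjoint. Let $p,q$ agree outside their union. Let $\rho\colon Y\to Z$ be the surjection that records $p(y)$, $q(y)$ and which $A_\alpha$, if any, contains $y$. The $\lambda$-minor $\phi^\rho$ has a least support $L$. For $z\in\rho[A_\alpha]$ the fibre $\rho^{-1}(z)$ is null, so $Z\setminus\{z\}$ supports $\phi^\rho$ and $z\notin L$. Hence the predicates on $Z$ induced by $p$ and $q$ agree on $L$, and $\phi(p)=\phi(q)$.

\emph{Disjoint families of non-null sets are small.} Given disjoint $A_\alpha$ $(\alpha<\kappa)$, apply indecomposability to a map that equals $\alpha$ on $A_\alpha$. Some $A_\alpha$ is then null.

\emph{Every non-null set $A$ contains an atom}, that is, a non-null set that does not split into two non-null sets. This is Tarski's argument. Suppose not, and define $A_u$ for $u\in2^{<\kappa}$, starting from $A$. Split a non-null $A_u$ into non-null sets $A_{u0},A_{u1}$, split a null one arbitrarily, and intersect at limits. Each $y\in A$ determines a branch. Some set on this branch is null, since otherwise the siblings along it would be $\kappa$ disjoint non-null sets. So $A$ is a union of at most $2^{<\kappa}\le\lambda$ null sets, a contradiction.

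Take a maximal disjoint family of atoms $A_j$. It is small, and the complement of its union is null. Each $U_j=\{B\mid A_j\setminus B\text{ is null}\}$ belongs to $\beta_\lambda Y$. If there are no atoms, $\phi$ is constant and hence healthy by Lemma~\ref{lem:term}; we then use the embedding $Y\to\beta_\lambda Y$. Otherwise choose $r\colon Y\to\beta_\lambda Y$ with values among the $U_j$ and equal to $U_j$ on $A_j$. Each $p$ agrees with $\hat p\circ r$ outside a null set, so $\phi(p)=\phi^r(\hat p)$. Since $r$ has small image, $\phi^r$ is a minor of a $\lambda$-minor, and is healthy.

For the last sentence, note that $\beta_\lambda Y$ then consists of the principal ultrafilters.
\end{proof}

\section{Healthiness from One State Space}\label{sec:one}

In applications one usually has a sound triple in mind, such as semilattices or effect modules. We now reduce the hypothesis of \cite[Theorem~4.10]{HKHJ} for such a triple to a single instance.

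We use the following reformulation. Suppose that all $\mu$-minors of $\phi$ are $\kappa$-ary. Then each partition of $Y$ into at most $\mu$ blocks has a \emph{test set}: a small $S\subseteq Y$ such that $\phi(p)=\phi(q)$ whenever $p,q$ are constant on the blocks and agree on $S$. To obtain $S$, take a small support of the minor along the quotient map and pick a point in each of its blocks.

\begin{lemma}\label{lem:minors}
Let $\lambda\ge|\Omega|$. If all $\lambda^\kappa$-minors of $\phi$ are $\kappa$-ary, then $\F_\phi$ is $[\kappa,\lambda]$-indecomposable.
\end{lemma}
\begin{proof}
Suppose that $\pi\colon Y\to\lambda$ is such that no $\pi^{-1}(s)$ with $s$ small supports $\phi$. We construct disjoint small sets $s_\alpha\subseteq\lambda$ $(\alpha<\kappa)$, and predicates $p_\alpha,q_\alpha$ that agree outside $\pi^{-1}(s_\alpha)$ and have $\phi(p_\alpha)\ne\phi(q_\alpha)$.

At stage $\alpha$ the set $s=\bigcup_{\gamma<\alpha}s_\gamma$ is small. Choose $p,q$ agreeing on $\pi^{-1}(s)$ with $\phi(p)\neq\phi(q)$. Let $S$ be a test set for the partition induced by $(\pi,p,q)$. Put $s_\alpha=\pi[S]\setminus s$ and $p_\alpha=p$, and let $q_\alpha$ be $q$ on $\pi^{-1}(s_\alpha)$ and $p$ elsewhere. Then $q_\alpha$ is constant on the blocks and agrees with $q$ on $S$. So $\phi(q_\alpha)=\phi(q)\ne\phi(p_\alpha)$.

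All the $p_\alpha,q_\alpha$ together induce a partition with at most $\lambda^\kappa$ blocks. A test set for it must meet each of the $\kappa$ disjoint sets $\pi^{-1}(s_\alpha)$, a contradiction.
\end{proof}

The next lemma closes the gap between $\lambda$ and $\lambda^\kappa$ in the cases we need. It is proved in Appendix~\ref{app:stepup}.

\begin{lemma}[stepping up]\label{lem:stepup}
Let $\lambda\ge|\Omega|$, and suppose that all $\lambda$-minors of $\phi$ are $\kappa$-ary.
\begin{enumerate}
\item If $\kappa=\omega$, then all $\lambda^{\omega}$-minors of $\phi$ are $\kappa$-ary.
\item For any $\kappa$ and any $n<\omega$, all $\lambda^{+n}$-minors of $\phi$ are $\kappa$-ary.
\end{enumerate}
\end{lemma}

\begin{theorem}[healthiness from one state space]\label{thm:one}
Let $(\D,V,\OD)$ be sound for a $\kappa$-ary modality $\tau$, and put $\lambda=|\Omega|^{<\kappa}$. Let $Z$ be a set with
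\[
 |Z|=\begin{cases}\lambda&\text{if $\kappa=\omega$ or $\lambda^\kappa<\lambda^{+\omega}$,}\\ \lambda^\kappa&\text{otherwise.}\end{cases}
\]
If $\bar\tau_Z$ is surjective, then so is $\bar\tau_Y$ for every nonempty tame set $Y$. Hence, for these $Y$ and all $X$, every morphism $\OD^Y\to\OD^X$ comes from a program $X\to TY$.
\end{theorem}
\begin{proof}
Let $\phi$ be a transformer on $Y$ that lifts. Its minors on $Z$ lift too, so they are healthy and thus $\kappa$-ary. A transformer is $\kappa$-ary as soon as its minor along some injection is, so all $|Z|$-minors of $\phi$ are $\kappa$-ary. By Lemmas~\ref{lem:stepup} and~\ref{lem:minors}, $\F_\phi$ is indecomposable. By tameness $\phi$ has a small support $S$. Choose $\pi\colon Y\to Z$ and $\sigma\colon Z\to Y$ such that $\sigma\circ\pi$ is the identity on $S$. Then $\phi=(\phi^\pi)^\sigma$ is healthy.
\end{proof}

Under GCH the first case always applies. For a finitary monad and countable $\Omega$, the theorem says in ZFC that healthiness on $\mathbb N$ implies healthiness on all nonempty sets below the first measurable cardinal.

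\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
The set $Y$ is $(\omega,\lambda)$-tame for every infinite $\lambda$, by Proposition~\ref{prop:tame}.1. So $1\Leftrightarrow2$ is Theorem~\ref{thm:main} with $\kappa=\lambda=\omega$. Clearly $1\Rightarrow3$. The preceding proof used only that the minors on $Z$ are healthy, so it gives $3\Rightarrow1$.
\end{proof}

\begin{proposition}[size of the state space]
For each $\Omega$ and $\kappa$, Theorem~\ref{thm:one} fails if $|Z|$ is any nonzero $\nu<|\Omega|+\kappa$. In particular the size $|\Omega|+\aleph_0$ is optimal for finitary monads.
\end{proposition}
\begin{proof}
If $\nu<\kappa$, take $\Sk$ and $\D=\Sets$. All transformers on $\nu$ are healthy, but not all on $\kappa$.

If $\kappa\le\nu<|\Omega|$, take the identity monad, whose healthy transformers are the projections. Let $\D$ be given by the single relation $H(\nu)$. A transformer on $\nu$ that preserves $H(\nu)$ is a projection. On $Y=\nu^+$ let $\phi(p)$ be $p(0)$ if $p$ takes at most $\nu$ values, and $p(1)$ otherwise. Its minors on $\nu$ are projections, so it preserves $H(\nu)$. It is not a projection, as one sees from an injective and a two-valued predicate. In both cases the offending set has size at most $\lambda$, so it is tame.
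\end{proof}

\section{Locally Presentable Categories of Predicate Transformers}\label{sec:presentable}

One might hope that other relations, or other kinds of axioms, would make tameness unnecessary. We show that they do not. Recall that every locally presentable category has a dense subcategory with only a set of objects~\cite{AR}. We call a presentation \emph{set-based} if $\D$ has such a dense full subcategory.

\subsection{A Criterion for Arbitrary Monads}

\begin{proposition}\label{prop:local}
For any monad and any modality $\tau$ the following are equivalent.
\begin{enumerate}
\item $\tau$ has a locally presentable presentation.
\item $\tau$ has a set-based presentation.
\item There is a cardinal $\mu$ such that every transformer whose $\mu$-minors are all healthy is healthy.
\end{enumerate}
\end{proposition}
\begin{proof}
We have noted $1\Rightarrow2$. For $3\Rightarrow1$ use the relations $H(\theta)$ for $\theta\le\mu$; a transformer that preserves them has healthy $\mu$-minors.

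($2\Rightarrow3$) Let $\mathcal G$ be the dense subcategory. Choose $\mu\ge|\Omega|$ with $\mu\ge|\D(G,\OD)|$ for all $G\in\mathcal G$. Let $\phi$ be a transformer on $Y$ with healthy $\mu$-minors. For $\pi\colon Y\to Z$ with $|Z|\le\mu$, let $\phi_\pi\colon\OD^Z\to\OD$ be the lifting of $\phi^\pi$, and let $\pi^*\colon\OD^Z\to\OD^Y$ be reindexing.

Let $g\colon G\to\OD^Y$ with $G\in\mathcal G$. Its components define $\pi\colon Y\to\D(G,\OD)$, and $g$ factors through $\pi^*$. Hence $\phi\circ Vg$ lifts to a morphism $c_g\colon G\to\OD$. As $V$ is faithful, the $c_g$ form a cocone. By density there is $\bar\phi\colon\OD^Y\to\OD$ with $\bar\phi\circ g=c_g$ for all $g$.

Now take any $\pi\colon Y\to Z$ with $|Z|\le\mu$. For $g'\colon G\to\OD^Z$ with $G\in\mathcal G$, both $\bar\phi\circ\pi^*\circ g'$ and $\phi_\pi\circ g'$ lift $\phi^\pi\circ Vg'$. So they are equal, and $\bar\phi\circ\pi^*=\phi_\pi$ by density. Take for $\pi$ a predicate $p\colon Y\to\Omega$ and evaluate at $\mathrm{id}_\Omega$. This gives $V\bar\phi(p)=\phi(p)$. Thus $\phi$ lifts, and is healthy.
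\end{proof}

Condition 3 persists when $\mu$ is increased.

\begin{theorem}[locally presentable healthiness]\label{thm:presentable}\leavevmode
\begin{enumerate}
\item All modalities for monads of rank $\kappa$ have locally presentable presentations if and only if there is $\lambda$ such that all sets are $(\kappa,\lambda)$-tame.
\item Let $\tau$ be a $\kappa$-ary modality with least supports, for example any modality for a finitary monad. It has a locally presentable presentation if and only if the measurable cardinals form a set.
\end{enumerate}
\end{theorem}
\begin{proof}
1. ``If'' is Theorem~\ref{thm:main}. For ``only if'', let $\mu$ be given by Proposition~\ref{prop:local} for $\Sk$ with $\Omega=2$, and take $\lambda\ge\mu$. If $U$ is a $[\kappa,\lambda]$-indecomposable ultrafilter, the $\mu$-minors of $\chi_U$ are healthy by Example~\ref{ex:Sk}. So $\chi_U$ is $\kappa$-ary and $U$ has a small member.

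2. For ``if'', apply Theorem~\ref{thm:least} with $\lambda$ above $|\Omega|$ and all measurable cardinals. For ``only if'', suppose that there is a proper class of measurable cardinals. Given $\mu$, take a measurable $m>\mu+\kappa+|\Omega|$ and a nonprincipal $m$-complete ultrafilter $U$ on $m$. All $\mu$-minors of $p\mapsto\hat p(U)$ are projections. Its supports are the members of $U$, so it is not $\kappa$-ary and not healthy. Thus condition~3 of Proposition~\ref{prop:local} fails.
\end{proof}

It is natural to expect that the second criterion holds for all bounded monads. This cannot be proved, even if there are no measurable cardinals.

\begin{theorem}[countable operations]\label{thm:consistency}
If ZFC is consistent with a supercompact cardinal, then it is consistent with the following: there is no measurable cardinal, and the modality of $\mathcal S_{\omega_1}$ on $\Omega=2$ has no set-based presentation.
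\end{theorem}

The proof is in Appendix~\ref{app:consistency}.

\subsection{Unbounded Examples}

For unbounded monads Proposition~\ref{prop:local} gives negative answers in ZFC. Let $\mu\ge|\Omega|$ be infinite and put $Y=\mu^+$. For a map $\pi$ from $Y$ to a set of size at most $\mu$, let $\mathrm{ess}(\pi)$ be the set of values whose fibres have size $\mu^+$. It is nonempty, and $\mathrm{ess}(q\circ\pi)=q[\mathrm{ess}(\pi)]$.

\paragraph{``May''-Nondeterminism}
Take $\pow$ with $\bigvee$ on $2$, and put $\phi(p)=\bigvee\mathrm{ess}(p)$. Each $\mu$-minor $\phi^\pi=\sem{\mathrm{ess}(\pi)}$ is healthy. But $\phi$ is not, since it is $0$ on singletons and $1$ on $Y$. So no locally presentable category can replace complete join-semilattices in the leading example of~\cite{HKHJ}.

\paragraph{Nondeterminism and Probability}
In \cite[Section~6.2]{HKHJ} a nonempty convex set $C$ of finitely supported distributions is interpreted by $p\mapsto\inf_{d\in C}\sum_y d(y)p(y)$, with $\Omega=[0,1]$. Put $\phi(p)=\inf\mathrm{ess}(p)$. The $\mu$-minor $\phi^\pi$ comes from the set of all such distributions on $\mathrm{ess}(\pi)$. But $\phi$ is $1$ on the indicator of every cofinite set, whereas a healthy transformer is $0$ on one of them. Again there is no locally presentable presentation.

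\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:stepup}}\label{app:stepup}

The hypothesis passes to minors, and a transformer is $\kappa$-ary if its minor along an injection is. So for item~1 it suffices to show that $\phi$ is $\kappa$-ary when $Y$ is the set $\lambda^\omega$ of sequences. For item~2 it suffices to do so when $Y=\lambda^+$; since $(\lambda^+)^{<\kappa}=\lambda^+$, we can then induct on $n$. All partitions below have at most $\lambda$ blocks.

\begin{proof}[Proof of item 1]
Here test sets are finite. For a predicate $p$, let $\Sigma(p)$ be the set of predicates that differ from $p$ at no more than $\lambda$ points. Let $S(p)$ be the set of those $y$ for which two members of $\Sigma(p)$ differ only at $y$ and have different values under $\phi$. Any countably many members of $\Sigma(p)$ are constant on the blocks of one partition: take singletons where one of them differs from $p$, and the fibres of $p$ elsewhere.

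\emph{(a) $S(p)$ is finite.} Otherwise take witnesses for infinitely many points $y_0,y_1,\dots$ of $S(p)$. A test set for the resulting partition must contain every $y_n$.

\emph{(b) If $p',p''\in\Sigma(p)$ agree on $S(p)$, then $\phi(p')=\phi(p'')$.} Take a test set $S$ for the partition associated with $p',p''$. Change $p'$ to $p''$ at the points of $S$, one at a time. Each actual change is outside $S(p)$, so the value of $\phi$ stays the same. The result is constant on the blocks and agrees with $p''$ on $S$.

\emph{(c) For any $p,q$ there is $p'\in\Sigma(p)$ that agrees with $q$ on $S(p)$ and has $\phi(p')=\phi(q)$.} Together with (a) and (b), this shows that $S(p)$ is a finite support of $\phi$.

To prove (c), let $h_A$ be $q$ on $A$ and $p$ elsewhere. A \emph{cone of level $n$} is the set of sequences with a given initial segment of length $n$. Let $C$ be the union of the sets $S(h_B)$, where $B$ ranges over the finite unions of cones, including $\emptyset$. Then $|C|\le\lambda$ and $S(p)\subseteq C$. Put $g(A)=\phi(h_{A\cup C})$. We show that $g(\emptyset)=g(Y)$, so that $p'=h_C$ will do.

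Any partition can be refined by $p$, by $q$ and by the singletons of $C$. So it has a finite test set for $g$: unions of blocks that have the same trace on this set have the same value under $g$.

Suppose that $g(\emptyset)\neq g(Y)$. Starting from $B_0=\emptyset$ and $N_0=Y$, we construct decreasing cones $N_n$ of level $n$, and finite unions $B_n$ of cones of level at most $n$, such that
\[
 B_n\cap N_n=\emptyset\qquad\text{and}\qquad g(B_n)\ne g(B_n\cup N_n).
\]
Given $B_n$ and $N_n$, take a test set for the partition into cones of level $n+1$. Let $K_1,\dots,K_m$ be those of its blocks inside $N_n$ that meet the test set. Then $g(B_n\cup K_1\cup\dots\cup K_m)=g(B_n\cup N_n)\ne g(B_n)$. So when the $K_i$ are added to $B_n$ in order, some $K_i$ changes the value of $g$. Put $B_{n+1}=B_n\cup K_1\cup\dots\cup K_{i-1}$ and $N_{n+1}=K_i$.

The cones $N_n$ meet in one point $y$. Partition $Y$ into $\{y\}$ and, for each $n$, the cones of level $n+1$ inside $N_n\setminus N_{n+1}$. All $B_n$ and $N_n$ are unions of blocks. If $S$ is a test set, then $N_n\cap S\subseteq\{y\}$ for large $n$, and so
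\[
 g(B_n\cup\{y\})=g(B_n\cup N_n)\ne g(B_n).
\]
By the definition of $g$ this forces $y\notin C$. On the other hand $h_{B_n\cup C}$ and $h_{B_n\cup C\cup\{y\}}$ belong to $\Sigma(h_{B_n})$ and differ only at $y$. Hence $y\in S(h_{B_n})\subseteq C$, a contradiction.
\end{proof}

\begin{proof}[Proof of item 2]
Let $Y=\lambda^+$. For $\delta<\lambda^+$, partition $Y$ into the singletons below $\delta$ and the block $Y\setminus\delta$. We obtain a small $S_\delta\subseteq\delta$ such that predicates which are $0$ outside $\delta$ and agree on $S_\delta$ have the same value under $\phi$. If $\delta$ has cofinality $\kappa$, then $S_\delta$ is bounded in $\delta$. By Fodor's lemma and $\lambda^{<\kappa}=\lambda$, one set $S$ equals $S_\delta$ for unboundedly many $\delta$.

Fix $q$, and let $h_A$ be $q$ on $A$ and $0$ elsewhere. We have just shown that
\begin{equation}\label{eq:bounded}
 \phi(h_A)=\phi(h_S)\quad\text{for every bounded }A\supseteq S .
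\end{equation}
It remains to prove $\phi(q)=\phi(h_S)$, for then $S$ supports $\phi$. We use an Ulam matrix. Choose injections $e_\beta\colon\beta\to\lambda$ for $\beta<\lambda^+$. For each $\alpha<\lambda^+$ with $S\subseteq\alpha$, partition $Y$ into $[0,\alpha]$ and the fibres of $\beta\mapsto e_\beta(\alpha)$ above $\alpha$, and refine by $q$. A test set is contained in
\[
 A_\alpha=[0,\alpha]\cup\{\beta>\alpha\mid e_\beta(\alpha)\in s_\alpha\}
\]
for some small $s_\alpha\subseteq\lambda$. Hence $\phi(q)=\phi(h_{A_\alpha})$.

There are only $\lambda$ possibilities for $s_\alpha$. Choose a set $I$ of $\kappa$ ordinals $\alpha$ with the same $s_\alpha$, and choose $\delta<\lambda^+$ above all of them. For $\beta\ge\delta$ the set $I_\beta=\{\alpha\in I\mid\beta\in A_\alpha\}$ is small, because $e_\beta$ is injective. Partition $Y$ into the singletons below $\delta$ and the fibres of $\beta\mapsto(q(\beta),I_\beta)$ on the rest. There are at most $\lambda$ blocks, as $\kappa^{<\kappa}\le\lambda$. Let $S'$ be a test set, and choose $\alpha\in I$ outside the small set $\bigcup_{\beta\in S'\setminus\delta}I_\beta$. The predicates $h_{A_\alpha}$ and $h_{A_\alpha\cap\delta}$ are constant on the blocks and agree on $S'$. By~\eqref{eq:bounded},
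\[
 \phi(q)=\phi(h_{A_\alpha})=\phi(h_{A_\alpha\cap\delta})=\phi(h_S).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:consistency}}\label{app:consistency}

We need the following observation of Prikry~\cite{Prikry}, and recall its proof.

\begin{lemma}\label{lem:prikry}
Let $U$ be a normal measure on $\alpha$, and let $\mu<\alpha$. After Prikry forcing with $U$, every $f\colon\alpha\to\mu$ takes only countably many values on some member of $U$.
\end{lemma}
\begin{proof}
Let $\dot f$ be a name for such a function and let $(s,A)$ be a condition. By the Prikry property and $\alpha$-completeness, for each stem $t$ and each $\xi<\alpha$ there are $B_{t,\xi}\in U$ and $g(t,\xi)<\mu$ such that $(t,B_{t,\xi})$ forces $\dot f(\xi)=g(t,\xi)$. The function $g(t,-)$ has a constant value $g(t)$ on some $C_t\in U$. By normality, $U$ contains the set $B$ of those $\eta\in A$ above $s$ that belong to $B_{t,\xi}\cap C_t$ for all $t\subseteq\eta$ and $\xi<\eta$.

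Suppose that $(s,B)$ is in the generic filter, and let $x$ be the Prikry sequence. For $\xi\in B\setminus x$ put $t=x\cap\xi$. The points of $x$ above $\xi$ lie in $B$, and hence in $B_{t,\xi}$. So $(t,B_{t,\xi})$ is in the generic filter, and $f(\xi)=g(t,\xi)=g(t)$. Since $x$ has countably many points and initial segments, $f[B]$ is countable. The conditions $(s,B)$ obtained in this way are dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Let $\delta$ be supercompact, so that it is a limit of measurable cardinals. Force with Magidor's iteration of Prikry forcings at the measurable cardinals below $\delta$. We use the following properties of this iteration \cite{Magidor}, \cite[Section~6]{Gitik}.
\begin{itemize}
\item Cardinals below $\delta$ are preserved, and $\delta$ becomes the least measurable cardinal.
\item At each ground-model measurable $\alpha<\delta$, the iterand is Prikry forcing with a normal measure $U_\alpha$ of the intermediate model, and the later stages add no subsets of $\alpha$.
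\end{itemize}
Let $W$ consist of the sets of rank less than $\delta$ in the extension. It is a model of ZFC with no measurable cardinal. Work in $W$, and let $\mu$ be any infinite cardinal. Choose a ground-model measurable $\alpha$ with $\mu<\alpha<\delta$. Members of $U_\alpha$ are uncountable, so $U_\alpha$ extends to an ultrafilter $U$ on $\alpha$ with no countable member. By Lemma~\ref{lem:prikry} and the second property, each map $\alpha\to\mu$ has countable image on a member of $U$. Thus all $\mu$-minors of $\chi_U$ have countable supports, while $\chi_U$ does not. So condition~3 of Proposition~\ref{prop:local} fails for $\mathcal S_{\omega_1}$.
\end{proof}

\end{document}
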